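\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rey}{\mathfrak{Re}}
\newcommand{\We}{\mathfrak{We}}
\newcommand{\Sh}{\mathfrak{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Steady flows of integral viscoelastic fluids\\[2pt] at every Weissenberg number}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We prove that viscoelastic fluids of integral type have steady weak solutions in bounded Lipschitz domains, for forces and boundary data of any size and for all Reynolds and Weissenberg numbers. The polymer share of the viscosity must lie below a threshold which depends only on the strain measure. The result covers planar and axisymmetric flows for the Doi--Edwards, PSM and Wagner laws, and general three-dimensional flows for the irreversible Wagner law. A connected branch of solutions starts from a Newtonian flow and reaches every Weissenberg number.
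\end{abstract}

\section{Introduction}

This paper asks whether a viscoelastic fluid of integral type can flow steadily when it is strongly driven. For the most widely used integral models, the K-BKZ laws, the elastic stress in a steady flow is
\[
\tau(x)=\frac{\omega}{\We}\int_0^\infty m(s)\,S\big(G(s,x)\big)\dd s .
\]
Here $m$ is the memory, $S$ is the strain measure, and $G(s,x)$ is the deformation undergone since age $s$ by the particle now at $x$. The parameter $\omega$ is the share of the polymer in the viscosity, and $\We$ is the Weissenberg number. Steady computations tend to break down as $\We$ grows \cite{Keu86,Keu03}, and one would like to know whether there is still a solution to compute.

The available theorems on steady flows are perturbative. Renardy constructed slow flows for differential laws \cite{Ren85} and for integral laws \cite{Ren88}; see also \cite{FGO}. Our starting point is the work of Chupin \cite{Chu13}, who obtained steady strong solutions for a wide class of integral laws when both the force and $\omega$ are small. Large data are better understood for the evolution problem. Chupin \cite{Chu14} proved global regularity on the two-dimensional torus for bounded strain measures. Global weak solutions for several differential and kinetic models were found by Lions and Masmoudi \cite{LM} and by Masmoudi \cite{Mas11,Mas13}. To our knowledge, no earlier existence theorem for steady flows of a nonlinear integral law allows large data in a general geometry.

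We remove all smallness conditions on the force, the boundary data, the Reynolds number and the Weissenberg number. The domain may have re-entrant corners and inflow boundaries, and the flow may have any pattern of eddies and stagnation points. No stress diffusion is added, and the constitutive law holds exactly. One restriction remains: $\omega<\omega_\star$, where $\omega_\star$ depends on the strain measure alone. For the Doi--Edwards law, $\omega<1/6$ is enough. We show that the underlying compactness theorem is false for $\omega$ close to $1$, and we do not settle existence in that range.

Two difficulties have to be overcome.

$\bullet$ The elastic stress is a nonlinear operator of the same order as the viscous stress, so velocity gradients must converge strongly. In \cite{LM,Mas11,Mas13} compactness is propagated from the initial time by means of defect measures. We borrow the defect measures, but on a closed streamline there is no initial time, and oscillations can sustain themselves. We prove instead that the defect is bounded by a fraction of itself.

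$\bullet$ A past perturbation of the velocity gradient can be amplified by a factor $|G|\,|G^{-1}|$. This factor may grow exponentially with the age, at a rate proportional to $\We$, so a fixed bound on $\omega$ does not give a contraction in the usual norms. In planar and axisymmetric flows, however, only one scalar shear in $G$ fails to be compact. In the norm with weight $1/(|u|\,|\nabla\psi|)$, where $\psi$ is the stream function, this shear is not amplified at all. The weight is singular at stagnation points. The Morse--Sard theorem of Bourgain, Korobkov and Kristensen \cite{BKK} allows us to use it nonetheless.

The frame in which this shear appears is classical in computational rheology \cite{Ada,Ren94}. The theorem of \cite{BKK} was applied to the steady Navier--Stokes equations in \cite{KPR}. Flows of Sobolev vector fields were used for evolution problems with memory in \cite{ZO}.

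\medskip\noindent
{\bf Organization of the paper --} Section~\ref{s:model} describes the model and Section~\ref{s:results} states the results. Section~\ref{s:traj} collects estimates along trajectories. Compactness is proved in Section~\ref{s:compact}, existence and continuation in Section~\ref{s:exist}, and the loss of compactness in Section~\ref{s:bands}. Section~\ref{s:concl} lists open questions. The assumptions are checked for the classical laws in Appendix~\ref{s:app}.

\section{Governing equations}\label{s:model}

\subsection{Conservation principles}

We use the dimensionless variables of \cite{Chu13}. In a domain $\Omega\subset\R^d$, $d\in\{2,3\}$, the velocity $u$ and the pressure $p$ satisfy
\begin{equation}\label{e:NS}
\Rey\,u\cdot\nabla u+\nabla p-\eta\Delta u=\dv\tau+f,\qquad \dv u=0,\qquad \eta:=1-\omega>0 .
\end{equation}
Our convention is $(\nabla u)_{ij}=\partial_ju_i$, so our $G$ is the transpose of the tensor in \cite{Chu13}. We write $Du=\frac12(\nabla u+\nabla u^T)$. Matrices carry the Frobenius norm. We denote by $SL_d$ the matrices of determinant one and by $\mathfrak{sl}_d$ the trace-free matrices.

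\subsection{Integral models}

The position at age $r$ of the particle now at $x$, and its rate of deformation at that age, are given by
\begin{equation}\label{e:flow}
\partial_rY_r(x)=-\We\,u(Y_r(x)),\quad Y_0(x)=x,\qquad A(r,x)=\We\,\nabla u(Y_r(x)).
\end{equation}
For $A\in L^1(0,s;\mathfrak{sl}_d)$, let $F_A:[0,s]\to SL_d$ solve
\[
F_A'=-AF_A,\qquad F_A(s)=I .
\]
Thus $F_A(r)$ is the deformation from age $s$ to age $r$. The tensor $G(s,x)=F_{A(\cdot,x)}(0)$ is the solution, by characteristics, of
\[
\tfrac1{\We}\,\partial_sG+u\cdot\nabla G=\nabla u\,G,\qquad G|_{s=0}=I .
\]
We consider laws of the form
\begin{equation}\label{e:tau}
\tau(x)=\frac{\omega}{\We}\int_0^\infty m(s)\,\Sh_s\big(A(\cdot,x)\big)\dd s\quad(\We>0),\qquad
\tau=2\omega Du\quad(\We=0),
\end{equation}
where $\Sh_s$ maps $L^1(0,s;\mathfrak{sl}_d)$ to symmetric matrices. The K-BKZ laws correspond to $\Sh_s(A)=S(F_A(0))$.

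\subsection{Boundary and upstream conditions}

Where fluid enters $\Omega$, its history must be prescribed together with its velocity. We do both by giving a divergence-free field $U$ on $\R^d$ and requiring
\begin{equation}\label{e:bc}
u=U\quad\text{on }\partial\Omega\text{ and outside }\Omega .
\end{equation}
The trajectories \eqref{e:flow} are then followed in $\R^d$. The choice $U=0$ gives the no-slip condition. For a contraction, or an obstacle in a channel, one takes $U$ equal to a Poiseuille flow upstream and downstream, and to zero in the walls.

\subsection{Examples of integral models}\label{s:ex}

For $G\in SL_3$ put $B=GG^T$, $I_1=\Tr B$, $I_2=\Tr B^{-1}$ and $\mathcal I=\beta I_1+(1-\beta)I_2$, with $0<\beta\le1$. Let $\alpha>0$. Up to multiples of the identity, which only change the pressure, the classical strain measures are the following.

\smallskip\noindent
{\bf Doi--Edwards model} with independent alignment \cite{DE}. Here $\langle\cdot\rangle$ is the mean over unit vectors $e$:
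\[
S(G)=5\Big\langle\frac{Ge\otimes Ge}{|Ge|^2}\Big\rangle-\frac53I .
\]
{\bf PSM model} \cite{PSM} {\bf and Wagner model} \cite{Wag}:
\[
S(G)=\frac{\alpha\,(B-I)}{\alpha+\mathcal I-3},\qquad\qquad
S(G)=e^{-\varphi(G)}(B-I),\quad\varphi=\alpha\sqrt{\mathcal I-3}.
\]
{\bf Irreversible Wagner model} \cite{WS}. Entanglements destroyed by a large strain are not restored when the strain is reversed:
\begin{equation}\label{e:WS}
\Sh_s(A)=\Big(\min_{0\le r\le s}e^{-\varphi(F_A(r))}\Big)\big(F_A(0)F_A(0)^T-I\big).
\end{equation}
For planar flows one embeds $SL_2$ in $SL_3$ and keeps the upper left block of the stress.

\section{Main results}\label{s:results}

\subsection{Mathematical framework}

The domain $\Omega$ is bounded, connected and Lipschitz, and $f\in H^{-1}(\Omega)$. The field $U\in H^1_{\rm loc}(\R^d)$ is divergence free, and $U$, $\nabla U$ are bounded outside some ball. We set
\[
V=\{w\in H^1_0(\Omega):\ \dv w=0\}
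\]
and extend elements of $V$ by zero. The symbol $\|\cdot\|$ denotes the norm of $L^2(\Omega)$.

\medskip\noindent
{\bf Assumptions --} The memory satisfies:
\begin{itemize}
\item[(A1)] $m\ge0$ is integrable on $(0,\infty)$ and $\int_0^\infty s\,m(s)\dd s=1$.
\end{itemize}
The law satisfies one of the next two assumptions, with constants $S_\infty$ and $L$.
\begin{itemize}
\item[(A2)] $\Sh_s(A)=S(F_A(0))$, where $|S|\le S_\infty$ on $SL_d$. The function $S$ is an isotropic function of $GG^T$, and $S(G)=GG^T-I+o(|G-I|)$ as $G\to I$. For every absolutely continuous path $F$ in $SL_d$,
\begin{equation}\label{e:lip}
|S(F(1))-S(F(0))|\le L\int_0^1|\dot FF^{-1}|\dd t .
\end{equation}
\item[(A3)] $\Sh_s(A)$ is measurable in $s$ and bounded by $S_\infty$. For each $s$, the map $\Sh_s$ is $L$-Lipschitz on $L^1(0,s;\mathfrak{sl}_d)$, and $\Sh_s(A)=\int_0^s(A+A^T)+o(\|A\|_{L^1})$ as $A\to0$.
\end{itemize}
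The value of the first moment and the expansions at rest are normalizations. They make $\omega$ the polymer share of the zero-shear viscosity. Condition \eqref{e:lip} holds if $|G|\,|S'(G)|\le L$, so the bounds in (A2) follow from those used in \cite{Chu14}. The Doi--Edwards, PSM and Wagner laws satisfy (A2), and \eqref{e:WS} satisfies (A3); see Appendix~\ref{s:app}.

We treat three cases.
\begin{itemize}
\item[(P)] \emph{Planar flows:} $d=2$ and (A1), (A2) hold.
\item[(X)] \emph{Axisymmetric flows:} $d=3$ and (A1), (A2) hold. The data $\Omega$, $U$, $f$ are invariant under rotations about the $x_3$-axis and under reflections in the planes containing it.
\item[(G)] \emph{General flows:} $d\in\{2,3\}$ and (A1), (A3) hold. No symmetry is assumed.
\end{itemize}
Let $\UU=U+V$, with the topology of $H^1(\Omega)$. In case (X) we keep only the invariant fields, that is, the axisymmetric fields without swirl. For $u\in\UU$, the flow \eqref{e:flow} is understood in the sense of DiPerna and Lions (see Section~\ref{s:traj}), and $\tau$ is defined almost everywhere by \eqref{e:tau}.

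Let $\rho_\eps$ be a nonnegative radial mollifier. Set $J_\eps\tau=\rho_\eps*(1_\Omega\tau)$ for $\eps>0$, and $J_0\tau=\tau$. We call $u\in\UU$ an \emph{$\eps$-solution} if, for all $\phi\in V$,
\begin{equation}\label{e:weak}
\Rey\int_\Omega(u\cdot\nabla u)\cdot\phi+\eta\int_\Omega\nabla u:\nabla\phi+\int_\Omega J_\eps\tau:\nabla\phi=\langle f,\phi\rangle .
\end{equation}
A \emph{steady solution} is a $0$-solution. By de Rham's theorem it satisfies \eqref{e:NS} in distributions, with some $p\in L^2(\Omega)$.

\subsection{Statements of main results}

The first three theorems hold in each of the cases (P), (X), (G), under the condition
\begin{equation}\label{e:omega}
0\le\omega<\omega_\star:=\frac{\sqrt2}{\sqrt2+L}.
\end{equation}

\begin{theorem}[existence for arbitrary data]\label{t:exist}
For all $\Omega$, $U$, $f$ as above, all $\Rey\ge0$ and all $\We\ge0$, there exists a steady solution. The steady solutions are bounded in $H^1(\Omega)$ independently of $\We$. For $\We>0$ their stress belongs to $L^\infty(\Omega)$.
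\end{theorem}

At $\We=0$ the problem is the Navier--Stokes system with viscosity one. The next result says that continuation from a Newtonian flow need never stop.

\begin{theorem}[global branch]\label{t:branch}
Fix $\Omega$, $U$, $f$, $\Rey$ and $\omega$. The set of pairs $(\We,u)\in[0,\infty)\times\UU$ such that $u$ is a steady solution has a connected component whose projection on the first factor is $[0,\infty)$.
\end{theorem}

Both statements rest on the following one.

\begin{theorem}[compactness]\label{t:compact}
Fix $\Omega$, $U$, $f$, $\Rey$ and $\omega$. Let $\eps_n\ge0$ tend to zero, let $\We_n\to\We\in[0,\infty)$, and let $u_n$ be an $\eps_n$-solution with Weissenberg number $\We_n$. Then a subsequence converges strongly in $H^1(\Omega)$ to a steady solution with Weissenberg number $\We$. The corresponding stresses converge in $L^2(\Omega)$.
\end{theorem}

Some restriction on $\omega$ is necessary for this compactness.

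\begin{theorem}[loss of compactness]\label{t:bands}
In case (P), let $\Omega$ be the unit disc and $U=0$. There is $\omega^\star<1$, depending only on $m$ and $S$, with the following property. For $\omega^\star<\omega<1$, $\Rey\ge0$ and $\We>0$, there is $f\in L^\infty(\Omega)$ for which some bounded sequence of steady solutions has no subsequence converging in $H^1(\Omega)$.
\end{theorem}

\begin{remark}
The threshold $\omega_\star$ does not depend on $\Omega$, $m$, $U$, $f$, $\Rey$ or $\We$. For the Doi--Edwards law one can take $L=5\sqrt2$, which gives $\omega_\star=1/6$. We do not optimize $L$ for the other laws. If the Newtonian solution is unique, as it is for $\Rey=0$, the branch in Theorem~\ref{t:branch} is the one which contains it.
\end{remark}

\section{Estimates along the trajectories}\label{s:traj}

We use the following results of DiPerna and Lions \cite[Section III]{DL}. Let $b\in W^{1,1}_{\rm loc}(\R^d)$ be divergence free and belong to $L^2+L^\infty$. Then $b$ has a flow of measure-preserving maps, unique up to null sets, almost all of whose trajectories are absolutely continuous integral curves of $b$. If fields of this class converge in $L^2+L^\infty$ to a field of this class, their flows converge locally in measure at each time.

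This defines $Y_r$ for $u\in\UU$. Since $\nabla U\in L^2+L^\infty$ and $Y_r$ preserves measure,
\begin{equation}\label{e:comp}
\|\nabla u\circ Y_r\|\le\|\nabla u\|+C_U ,
\end{equation}
where $C_U$ depends only on $U$ and $\Omega$. In particular $A(\cdot,x)$ is locally integrable for almost every $x$. Mollification and the preservation of measure also give the chain rule: for $\phi\in H^1_{\rm loc}(\R^d)$ and $r\geq0$,
\begin{equation}\label{e:chain}
\phi(Y_rx)=\phi(x)-\We\int_0^r(u\cdot\nabla\phi)(Y_tx)\dd t\qquad\text{for a.e. }x .
\end{equation}

Under either (A2) or (A3), the map $\Sh_s$ is continuous, bounded by $S_\infty$, and satisfies
\begin{equation}\label{e:common}
|\Sh_s(A)|\le L\|A\|_{L^1(0,s)},\qquad \Sh_s(A)=\int_0^s(A+A^T)+o(\|A\|_{L^1}).
\end{equation}
Under (A2), the inequality is \eqref{e:lip} applied to the path $F_A$. Taking $A$ small and constant in \eqref{e:common}, we get $|P+P^T|\le L|P|$ for all $P\in\mathfrak{sl}_d$.

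In the rest of this section we consider sequences such that
\begin{equation}\label{e:seq}
\We_n\to\We,\qquad u_n,u\in\UU,\qquad w_n:=u_n-u\rightharpoonup0\ \text{ in }V .
\end{equation}
Objects attached to $(\We_n,u_n)$ carry the index $n$. The stress $\tau$ is always the one computed from $(\We,u)$. Unless a space is indicated, $o(1)$ stands for functions which tend to zero in measure. We call a sequence $(y_n)$ \emph{tight} if $\limsup_n|\{|y_n|>j\}|\to0$ as $j\to\infty$.

\begin{lemma}\label{l:traj}
Assume \eqref{e:seq} and let $s>0$.
\begin{itemize}
\item[(i)] If $\phi_n\to\phi$ locally in measure on $\R^d$, then $\phi_n\circ Y^n_r\to\phi\circ Y_r$ in measure on $\Omega$ for each $r$, and in measure on $(0,s)\times\Omega$.
\item[(ii)] In $L^2((0,s)\times\Omega)$ we have
\[
\nabla u_n\circ Y^n_r=\nabla u\circ Y_r+\nabla w_n\circ Y^n_r+o(1),\qquad
A_n-A=\We\,\nabla w_n\circ Y^n_r+o(1).
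\]
\item[(iii)] Let $E\subset\Omega$ be measurable. Suppose that $c_n\to0$ in measure on $(0,s)\times E$, that $\esssup_r|c_n(r,\cdot)|$ is tight on $E$, and that $y_n$ is bounded in $L^2((0,s)\times E)$. Then $\int_0^s|c_n||y_n|\dd r=o(1)$ on $E$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Rellich's theorem $\We_nu_n\to\We\,u$ in $L^2+L^\infty$, so $Y^n_r\to Y_r$ in measure on $\Omega$. Outside sets of small measure, $Y_rx$ and $Y^n_rx$ lie in a fixed ball. Since the flows preserve measure, we may replace $\phi_n$ by $\phi$, and then $\phi$ by a continuous function (Lusin's theorem), at the cost of further sets of small measure. For a continuous function the claim is clear. The joint convergence follows by dominated convergence in $r$.

(ii) By (i), $\nabla u\circ Y^n_r\to\nabla u\circ Y_r$ in measure. The squares of these functions are equi-integrable, because $\nabla u\in L^2+L^\infty$ and the flows preserve measure. Vitali's theorem gives the first identity, and the second follows from it.

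(iii) Outside a set of points $x$ of small measure we have $|c_n|\le j$. The Cauchy--Schwarz inequality gives $\iint\min(|c_n|,j)\,|y_n|\to0$.
\end{proof}

\begin{lemma}\label{l:stress}
The map $(\We,u)\mapsto\tau$ is continuous from $[0,\infty)\times\UU$ to $L^2(\Omega)$, and
\begin{equation}\label{e:tauL2}
\|\tau\|\le\omega L\,(\|\nabla u\|+C_U).
\end{equation}
Moreover, if \eqref{e:seq} holds with $\We=0$, then
\begin{equation}\label{e:We0}
\limsup\|\tau_n-\tau\|\le\omega L\limsup\|\nabla w_n\| .
\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{e:tauL2} follows from \eqref{e:common}, \eqref{e:comp}, Minkowski's inequality and (A1).

Let $\We>0$ and let $u_n\to u$ strongly. By Lemma~\ref{l:traj}(ii), $\|A_n-A\|_{L^1(0,s)}=o(1)$. Since $\Sh_s$ is continuous and bounded, $\Sh_s(A_n)\to\Sh_s(A)$ in $L^2(\Omega)$. Dominated convergence in $s$ gives $\tau_n\to\tau$.

Continuity at $\We=0$ follows from \eqref{e:We0}, which we now prove. If $\We_n=0$, then $|\tau_n-\tau|=2\omega|Dw_n|\le\omega L|\nabla w_n|$. So we may assume $\We_n>0$. Fix $s$ and put
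\[
T_n=\frac{\Sh_s(A_n)}{\We_n}-2s\,Du,\quad
a_n=\int_0^s|\nabla u_n|\circ Y^n_r\dd r,\quad
W_n=\int_0^s|\nabla w_n|\circ Y^n_r\dd r .
\]
The sequence $a_n$ is bounded in $L^2(\Omega)$, so the set $\Omega_n=\{a_n>\We_n^{-1/2}\}$ has measure tending to zero. Recall that here $Y_r$ is the identity.

Outside $\Omega_n$ we have $\|A_n\|_{L^1(0,s)}\le\We_n^{1/2}$. The expansion in \eqref{e:common} and Lemma~\ref{l:traj}(ii) then give $|T_n|\le LW_n+o(1)$, with an error tending to zero in $L^2$. On $\Omega_n$, the inequality in \eqref{e:common} gives $|T_n|\le LW_n+(L+2)s|\nabla u|+o(1)$, with the same kind of error, and $1_{\Omega_n}\nabla u\to0$ in $L^2$.

Hence $\limsup\|T_n\|\le Ls\limsup\|\nabla w_n\|$. Since $\|T_n\|\le Cs$, we can integrate against $\omega\,m(s)\dd s$ and obtain \eqref{e:We0}.
\end{proof}

\section{Proof for the compactness result}\label{s:compact}

Condition \eqref{e:omega} says that
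\[
\kappa:=\frac{\omega L}{\sqrt2\,\eta}<1 .
\]

\subsection{Estimates for the velocity}

\begin{lemma}\label{l:apriori}
Let $\lambda\in[0,1]$, and let $u\in\UU$ solve \eqref{e:weak} with $\Rey$, $\tau$ and $f$ multiplied by $\lambda$. Then $\|u\|_{H^1(\Omega)}\le C$, where $C$ does not depend on $\lambda$, $\eps$ or $\We$.
\end{lemma}

\begin{proof}
Since $U$ is divergence free in $\R^d$, its flux through each component of $\partial\Omega$ vanishes. Hopf's lemma \cite[Lemma IV.2.3]{GR} therefore gives, for any $\gamma>0$, a field $\widetilde U\in U+V$ such that
\[
\Big|\int_\Omega(v\cdot\nabla\widetilde U)\cdot v\Big|\le\gamma\|\nabla v\|^2\qquad\text{for all }v\in V .
\]
Test the equation with $v=u-\widetilde U$. Since $\tau$ is symmetric and $\|Dv\|=\|\nabla v\|/\sqrt2$, the bound \eqref{e:tauL2} gives
\[
\eta\|\nabla v\|^2\le(\gamma\,\Rey+\kappa\eta)\|\nabla v\|^2+C\|\nabla v\| .
\]
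It remains to choose $\gamma$ with $\gamma\,\Rey<(1-\kappa)\eta$.
\end{proof}

Let $u_n$ be as in Theorem~\ref{t:compact}. After extraction of a subsequence, \eqref{e:seq} holds. Our aim is to prove that $\nabla w_n\to0$ in $L^2$.

Let $\chi\in C_c^\infty(\R^d)$ with $\chi\ge0$. The function $\dv(\chi w_n)=w_n\cdot\nabla\chi$ has mean zero on $\Omega$ and tends to zero in $L^2$. On a Lipschitz domain, the divergence has a bounded right inverse from mean-zero $L^2$ functions to $H^1_0$ \cite[Chapter I]{GR}. Hence there is $\phi_n\in V$ with $\phi_n-\chi w_n\to0$ in $H^1_0(\Omega)$.

Use $\phi_n$ in \eqref{e:weak}. It tends to zero weakly in $H^1_0$ and strongly in $L^4$. So the convective term and the force term tend to zero, and so do $\int\nabla u:\nabla\phi_n$ and $\int\tau:\nabla\phi_n$. We obtain
\begin{equation}\label{e:local}
\eta\int_\Omega\chi|\nabla w_n|^2+\int_\Omega\chi\,(J_{\eps_n}\tau_n-\tau):Dw_n\longrightarrow0 .
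\end{equation}
An integration by parts gives
\begin{equation}\label{e:korn}
\int_\Omega\chi\big(2|Dw_n|^2-|\nabla w_n|^2\big)=-\int_\Omega\nabla\chi\cdot(w_n\cdot\nabla w_n)\longrightarrow0 .
\end{equation}
Finally, $J_{\eps_n}\tau\to\tau$ in $L^2(\Omega)$, and $|J_\eps h|^2\le J_\eps|h|^2$ by Jensen's inequality. Therefore
\[
\limsup\int_\Omega\chi|J_{\eps_n}\tau_n-\tau|^2\le\limsup\int_\Omega\chi|\tau_n-\tau|^2 .
\]
We combine this with \eqref{e:local}, \eqref{e:korn} and the Cauchy--Schwarz inequality, and find
\begin{equation}\label{e:defect0}
2\eta^2\limsup\int_\Omega\chi|\nabla w_n|^2\le\limsup\int_\Omega\chi|\tau_n-\tau|^2 .
\end{equation}

If $\We=0$, take $\chi=1$ on $\Omega$. Then \eqref{e:We0} gives $\limsup\|\nabla w_n\|\le\kappa\limsup\|\nabla w_n\|$, so $\nabla w_n\to0$.

From now on $\We>0$, and $\tau_n$ is bounded in $L^\infty(\Omega)$ for large $n$. After a further extraction, $|\tau_n-\tau|^2$ converges weakly-$*$ in $L^\infty(\Omega)$ to a function $\theta^2$, with $\theta\geq0$. We may also assume that $|\nabla w_n|^2\dd x$ converges weakly-$*$ to a measure on $\overline\Omega$. By \eqref{e:defect0}, this measure has a bounded density $\delta^2$, with $\delta\geq0$. Together with \eqref{e:korn}, this gives
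\begin{equation}\label{e:defect}
|\nabla w_n|^2\rightharpoonup\delta^2,\qquad 2|Dw_n|^2\rightharpoonup\delta^2,\qquad \sqrt2\,\eta\,\delta\le\theta\quad\text{a.e. in }\Omega ,
\end{equation}
where the convergences hold as measures on $\overline\Omega$. We have to show that $\delta=0$.

\subsection{Estimates for the stress tensor}

\begin{lemma}\label{l:weight}
Let $\pi\ge0$ be a bounded measurable function on $\R^d$ which vanishes outside $\Omega$. Let $z_n$ be either $|\nabla w_n|$ or $\sqrt2\,|Dw_n|$. Suppose that, for every $s>0$,
\begin{equation}\label{e:hyp}
\pi\,|\Sh_s(A_n)-\Sh_s(A)|\le L\,\We\int_0^s(\pi z_n)\circ Y^n_r\dd r+o(1)\qquad\text{on }\Omega .
\end{equation}
Then $\pi\delta=0$ almost everywhere.
\end{lemma}

\begin{proof}
Fix $s$ and denote by $y_n$ the left side of \eqref{e:hyp}. It is bounded by a constant $C_0$. For $j\ge1$, write $z_n=\min(z_n,j)+(z_n-j)_+$. The second term has $L^1$ norm at most $C/j$. Since the flows preserve measure,
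\[
y_n\le L\,\We\int_0^s\big(\pi\min(z_n,j)\big)\circ Y^n_r\dd r+\min\big(C_0,\,b_{n,j}+|o(1)|\big),
\]
where $b_{n,j}\geq0$ and $\|b_{n,j}\|_{L^1(\Omega)}\le C/j$. The upper limit of the $L^2$ norm of the last term is at most $Cj^{-1/2}$.

By \eqref{e:defect}, every weak-$*$ cluster point of $\min(z_n,j)^2$ in $L^\infty(\Omega)$ is at most $\delta^2$. Hence $\limsup_n\|\pi\min(z_n,j)\|\le\|\pi\delta\|$. We use Minkowski's inequality and the preservation of measure, and let $j\to\infty$. This gives
\[
\limsup\|y_n\|\le L\,\We\,s\,\|\pi\delta\| .
\]
We now integrate against $\frac{\omega}{\We}m(s)\dd s$. The functions $y_n$ are bounded uniformly in $s$, and $m$ is integrable, so the upper limit can be taken under the integral. With (A1) and \eqref{e:defect} we get
\[
\sqrt2\,\eta\,\|\pi\delta\|\le\|\pi\theta\|=\lim\|\pi(\tau_n-\tau)\|\le\omega L\,\|\pi\delta\| .
\]
Since $\kappa<1$, this forces $\pi\delta=0$.
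\end{proof}

In case (G), assumption (A3) and Lemma~\ref{l:traj}(ii) give \eqref{e:hyp} with $\pi=1_\Omega$ and $z_n=|\nabla w_n|$. Thus $\delta=0$ in this case. In cases (P) and (X), the map $\Sh_s$ need not be Lipschitz, and we need other weights.

\subsection{Estimates for the deformation gradient}

In case (P), set $\xi=u^\perp=(-u_2,u_1)$. In case (X), set $k(x)=e_3\times x$ and $\xi=k\times u$; the axis is a null set and we ignore it. In both cases $\xi\in H^1_{\rm loc}$ is curl free, because $\dv u=0$. So $\xi=\nabla\psi$ for a continuous stream function $\psi\in H^2_{\rm loc}(\R^d)$, and $u\cdot\xi=0$.

Where $u\ne0$, define
\[
\nu=|u|\,|\xi|,\qquad N=u\otimes\xi,\qquad K=\frac{N+N^T}{\nu^2}.
\]
Let $M$ be the matrix with columns $(u,\xi/|\xi|^2)$ in case (P), and $(u,\xi/|\xi|^2,k)$ in case (X). Its columns are orthogonal, and
\[
\det M=1,\qquad M(e_1\otimes e_2)M^{-1}=N,\qquad N^2=0,\qquad |N|=\nu,\qquad |K|=\sqrt2/\nu .
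\]

\begin{lemma}\label{l:frame}
Let $s>0$. For almost every $x\in\Omega$ with $u(x)\ne0$, we have
\begin{equation}\label{e:nu}
\nu(Y_rx)\ge\nu(x)\exp\big(-2\|A(\cdot,x)\|_{L^1(0,s)}\big)\qquad\text{for a.e. }r\in(0,s),
\end{equation}
and $G(s,x)=(I+\Gamma N(x))\,R$, where
\begin{equation}\label{e:frame}
R=M(x)M(Y_sx)^{-1},\qquad \Gamma=\int_0^sK(Y_rx):A(r,x)\dd r .
\end{equation}
For almost every $x\in\Omega$ with $u(x)=0$, we have $Y_rx=x$ and $A(\cdot,x)=0$.
\end{lemma}

\begin{proof}
We evaluate all fields along the trajectory $r\mapsto Y_rx$, and a prime denotes the derivative in $r$. By \eqref{e:chain}, $u'=-Au$. If $u(x)=0$, then $u$ vanishes along the whole trajectory, so $Y_rx=x$. Since $\nabla u=0$ almost everywhere on $\{u=0\}$, the last assertion follows.

Let $u(x)\ne0$. In case (X), rotational invariance gives $\nabla u\,k=e_3\times u$, and therefore $k'=-Ak$. In both cases, $\Tr A=0$ then implies $\xi'=A^T\xi$. The linear equations for $u$ and $\xi$ give \eqref{e:nu}.

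For $q=\xi/|\xi|^2$ we compute
\[
q'+Aq=\frac{(A+A^T)\xi}{|\xi|^2}-\frac{\xi\cdot(A+A^T)\xi}{|\xi|^4}\,\xi .
\]
This vector is orthogonal to $\xi$. In case (X) it is also orthogonal to $k$, because $\nabla u$ is block diagonal with respect to the meridian plane and its normal. It is therefore equal to $g\,u$, where
\[
g=\frac{u\cdot(A+A^T)\xi}{\nu^2}=K:A .
\]
Thus $M'=-AM+g\,M(e_1\otimes e_2)$.

Set $P(r)=M(Y_rx)^{-1}F_A(r)M(Y_sx)$. Then $P'=-g\,(e_1\otimes e_2)P$ and $P(s)=I$. Hence $P(0)=I+\Gamma\,e_1\otimes e_2$, which is the formula for $G=F_A(0)$.
\end{proof}

In \eqref{e:frame}, the velocity gradient enters only through the scalar $\Gamma$. The factors $N$ and $R$ are stable under weak convergence.

\begin{lemma}\label{l:shear}
Let $s>0$. On $E_*=\{x\in\Omega:u(x)\ne0\}$ we have
\begin{equation}\label{e:shear}
\frac{|S(G_n(s,x))-S(G(s,x))|}{\nu(x)}\le L\,\We\int_0^s\frac{\sqrt2\,|Dw_n|(Y^n_rx)}{\nu(Y_rx)}\dd r+o(1).
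\end{equation}
\end{lemma}

\begin{proof}
Since $u_n\to u$ in measure, Lemma~\ref{l:frame} applies to $u_n$ on $E_*$, outside sets whose measure tends to zero. On those sets we put $K_n=0$ and $\Gamma_n=0$.

By Lemma~\ref{l:traj}(i), $N_n\to N$ and $R_n\to R$ in measure on $E_*$, and $K_n\circ Y^n_r\to K\circ Y_r$ in measure on $(0,s)\times E_*$. By \eqref{e:nu}, $\esssup_r|K\circ Y_r|$ is finite almost everywhere on $E_*$. The same inequality for $u_n$ shows that $\esssup_r|K_n\circ Y^n_r|$ is tight, because $A_n$ is bounded in $L^2((0,s)\times\Omega)$.

Write
\[
\Gamma_n-\Gamma=\int_0^s(K_n\circ Y^n_r-K\circ Y_r):A_n\dd r+\int_0^s(K\circ Y_r):(A_n-A)\dd r .
\]
The first integral is $o(1)$ by Lemma~\ref{l:traj}(iii). We apply Lemma~\ref{l:traj}(ii) to the second and use the symmetry of $K$:
\begin{equation}\label{e:Gamma}
\Gamma_n-\Gamma=\We\int_0^sK(Y_rx):Dw_n(Y^n_rx)\dd r+o(1).
\end{equation}
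In particular $\Gamma_n$ is tight. Since $S$ is uniformly continuous on compact subsets of $SL_d$, it follows that
\[
S(G_n)=S\big((I+\Gamma_nN_n)R_n\big)+o(1)=S\big((I+\Gamma_nN)R\big)+o(1).
\]
The path $F(t)=(I+tN)R$ lies in $SL_d$ and satisfies $\dot FF^{-1}=N$. So \eqref{e:lip} gives
\[
|S(G_n)-S(G)|\le L\,\nu\,|\Gamma_n-\Gamma|+o(1).
\]
We conclude with \eqref{e:Gamma} and $|K|=\sqrt2/\nu$.
\end{proof}

Estimate \eqref{e:shear} has the form \eqref{e:hyp} with weight $1/\nu$, but this weight is unbounded. We restrict it to unions of streamlines which stay away from the stagnation points.

\begin{lemma}\label{l:sard}
There are open sets $O_j\subset\R$, $j\geq1$, with the following properties. The function $1/\nu$ is essentially bounded on each set $E_j=\{x\in\Omega:\psi(x)\notin O_j\}$, and the sets $E_j$ cover almost all of $E_*$.
\end{lemma}

\begin{proof}
We use the following result of \cite{BKK}, in the form stated in \cite[Section 2.2]{KPR}. Let $Q\subset\R^2$ be a bounded Lipschitz domain, let $\psi\in W^{2,1}(Q)$, and let $j\ge1$. Then there are an open set $O_j\subset\R$ with $|O_j|<1/j$ and a function $h\in C^1(\R^2)$ such that $\nabla\psi=\nabla h\ne0$ at every point of $\overline Q$ where $\psi\notin O_j$. This set of points is compact, so $|\nabla\psi|$ has a positive lower bound on it.

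In case (P), let $Q$ be a square containing $\Omega$. Since $\nu=|\nabla\psi|^2$, the first claim follows.

In case (X), regard $\psi$ as a function of $(\varrho,x_3)$, where $\varrho=|k|$. Let $Q=(0,\ell)\times(-\ell,\ell)$ contain the meridian section of $\Omega$. We have $\nabla\psi=\varrho\,(u_3,-u_\varrho)$. Denoting by $\widetilde Q$ the cylinder generated by $Q$, we find
\[
\int_Q|\nabla^2\psi|\dd\varrho\dd x_3\le C\int_{\widetilde Q}\Big(\frac{|u|}{\varrho}+|\nabla u|\Big)\dd x<\infty ,
\]
because $u\in L^6(\widetilde Q)$ and $1/\varrho\in L^{6/5}(\widetilde Q)$. So the result applies, and $\nu=|\nabla\psi|^2/\varrho\ge|\nabla\psi|^2/\ell$.

Finally, $\bigcap_jO_j$ is a null set, and the gradient of a Sobolev function vanishes almost everywhere on the preimage of a null set. This proves the second claim.
\end{proof}

\subsection{Proof of Theorem~\ref{t:compact}}

It remains to show that $\delta=0$ in cases (P) and (X).

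\medskip\noindent
{\bf Moving fluid --} Fix $j$ and let $\pi=1_{E_j}/\nu$, which is bounded. By \eqref{e:chain}, $\psi$ is constant along trajectories. Hence, for almost every $(r,x)\in(0,s)\times E_j$, the point $Y_rx$ belongs to $E_j$ if and only if it belongs to $\Omega$. By Lemma~\ref{l:traj}(i),
\[
c_n(r,x):=\frac{1_\Omega(Y^n_rx)}{\nu(Y_rx)}-\pi(Y^n_rx)\longrightarrow0\qquad\text{in measure on }(0,s)\times E_j .
\]
Moreover $\esssup_r|c_n|$ is tight, by \eqref{e:nu}. The function $z_n=\sqrt2\,|Dw_n|$ vanishes outside $\Omega$. By Lemma~\ref{l:traj}(iii), the integral in \eqref{e:shear} is therefore equal to $\int_0^s(\pi z_n)\circ Y^n_r\dd r+o(1)$ on $E_j$.

This is \eqref{e:hyp} on $E_j$, and elsewhere the left side of \eqref{e:hyp} vanishes. Lemma~\ref{l:weight} gives $\delta=0$ on $E_j$. By Lemma~\ref{l:sard}, $\delta=0$ almost everywhere on $E_*$.

\medskip\noindent
{\bf Stagnant fluid --} Let $Z=\Omega\setminus E_*$ and $\pi=1_Z$. On $Z$ we have $A=0$ and $Y_rx=x$, by Lemma~\ref{l:frame}. Then \eqref{e:common} and Lemma~\ref{l:traj}(ii) give
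\[
|\Sh_s(A_n)-\Sh_s(A)|\le L\,\We\int_0^s|\nabla w_n|\circ Y^n_r\dd r+o(1)\qquad\text{on }Z .
\]
Furthermore $\pi\circ Y^n_r\to1$ in measure on $(0,s)\times Z$. By Lemma~\ref{l:traj}(iii), we obtain \eqref{e:hyp} with $z_n=|\nabla w_n|$. So $\delta=0$ on $Z$.

\medskip\noindent
{\bf Passage to the limit --} In all cases $\delta=0$. By \eqref{e:defect}, $u_n\to u$ strongly in $H^1(\Omega)$. Lemma~\ref{l:stress} gives $\tau_n\to\tau$ in $L^2(\Omega)$, hence also $J_{\eps_n}\tau_n\to\tau$. We can pass to the limit in \eqref{e:weak}, and $u$ is a steady solution. \qed

\section{Proof for the existence and the global branch}\label{s:exist}

Let $X=\UU-U$, which is a closed subspace of $V$. Fix $\eps>0$. Given $\lambda\in[0,1]$, $\We\ge0$ and $w\in X$, put $u=U+w$. Let $T(\lambda,\We,w)\in V$ be the solution $v$ of the Stokes problem
\[
\eta\int_\Omega\nabla(U+v):\nabla\phi=\lambda\Big(\langle f,\phi\rangle+\int_\Omega(\Rey\,u\otimes u-J_\eps\tau):\nabla\phi\Big),\qquad\phi\in V .
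\]
In case (X), the uniqueness of the flow and the isotropy of $S$ show that $\tau$ has the symmetry of $u$. So $T$ takes its values in $X$.

The map $T$ is continuous and sends bounded sets to relatively compact sets. This follows from Lemma~\ref{l:stress}, from the compactness of $J_\eps$ on $L^2(\Omega)$, and from the compact embedding of $H^1(\Omega)$ in $L^4(\Omega)$. By Lemma~\ref{l:apriori}, all fixed points of $T(\lambda,\We,\cdot)$ lie in one open ball. For $\lambda=0$ the map is constant. Hence the degree of $\mathrm{id}-T(1,\We,\cdot)$ on that ball is equal to one.

The continuation theorem of Leray and Schauder \cite{LS} now applies. For each $b>0$, it gives a compact connected set of pairs $(\We,u)\in[0,b]\times\UU$, with $u$ an $\eps$-solution, which meets both $\{\We=0\}$ and $\{\We=b\}$. Let $\mathcal C_n$ be such a set for $\eps=1/n$ and $b=n$. Choose $\zeta_n\in\mathcal C_n\cap\{\We=0\}$. By Theorem~\ref{t:compact}, we may assume that $\zeta_n$ converges to a pair $\zeta=(0,u_0)$.

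Fix $b>0$. For $n>b$, let $\mathcal C_n^b$ be the component of $\zeta_n$ in $\mathcal C_n\cap\{\We\le b\}$. In a compact connected metric space, every component of a proper closed subset meets the boundary of that subset. Hence $\mathcal C^b_n$ meets $\{\We=b\}$.

Each $\mathcal C^b_n$ is compact, and by Theorem~\ref{t:compact} their union is relatively compact. So a subsequence converges in the Hausdorff distance to a compact connected set. This set contains $\zeta$ and meets $\{\We=b\}$. By Theorem~\ref{t:compact} again, it consists of steady solutions.

Since $b$ is arbitrary, the component of $\zeta$ in the set of steady solutions projects onto $[0,\infty)$. This proves Theorem~\ref{t:branch}, and with it the existence statement of Theorem~\ref{t:exist}. The bounds in that theorem follow from Lemma~\ref{l:apriori} and from $|\tau|\le\omega S_\infty\|m\|_{L^1}/\We$. \qed

\section{Proof for the loss of compactness}\label{s:bands}

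We use the familiar shear bands of a non-monotone flow curve; see \cite{AV} for K-BKZ fluids.

Let $\Sigma(\gamma)=S_{12}(I+\gamma\,e_1\otimes e_2)$. By (A2), $\Sigma$ is Lipschitz and $\Sigma(\gamma)=\gamma+o(\gamma)$ near zero. By isotropy, $S(G)$ commutes with $GG^T$. For the shear $G=I+\gamma\,e_1\otimes e_2$ with $\gamma\ne0$, this gives $S_{11}-S_{22}=\gamma\,\Sigma(\gamma)$. Since $S$ is bounded, $\Sigma(\gamma)\to0$ as $\gamma\to\infty$.

The function $\Psi(g)=\int_0^\infty m(s)\Sigma(sg)\dd s$ is therefore Lipschitz, with $\Psi(0)=0$, $\Psi'(0)=1$ and $\Psi(\infty)=0$. Choose $0<g_1<g_2$ with $\Psi(g_1)>\Psi(g_2)$. For $\omega$ above some $\omega^\star<1$, the flow curve
\[
\Phi(\gamma)=(1-\omega)\gamma+\frac{\omega}{\We}\Psi(\We\,\gamma)
\]
satisfies $\Phi(g_1/\We)>\Phi(g_2/\We)$. It also tends to $+\infty$. So there are $\gamma_1\ne\gamma_2$ with $\Phi(\gamma_1)=\Phi(\gamma_2)$.

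Use polar coordinates $(\varrho,\vartheta)$. Given a bounded measurable function $\gamma(\varrho)$ which vanishes for $\varrho<1/4$, set
\[
u=-x^\perp\int_\varrho^1\gamma(t)\,\frac{\dd t}{t}.
\]
This is a Lipschitz field in $V$, and its flow rotates each circle rigidly. The tensor $G(s,x)$ is the shear $I+\We\,s\,\gamma\,e_\vartheta\otimes e_\varrho$, multiplied on the right by a rotation.

In the polar frame, the components of $2\eta Du+\tau$ therefore depend only on $\varrho$, and the off-diagonal component is $\Phi(\gamma(\varrho))$. For $\phi\in V$, the mean of $\phi\cdot e_\varrho$ on each circle vanishes. Hence the diagonal components and the centrifugal force do not contribute to \eqref{e:weak}. So $u$ is a steady solution for the force
\[
f=-\dv\big[\Phi(\gamma(\varrho))\,(e_\varrho\otimes e_\vartheta+e_\vartheta\otimes e_\varrho)\big].
\]
On $[0,1/2]$, take for $\gamma$ a fixed Lipschitz function which vanishes on $[0,1/4]$ and equals $\gamma_1$ at $1/2$. On $(1/2,1)$, take $\gamma=\gamma_1$ where $\sin(n\varrho)>0$ and $\gamma=\gamma_2$ elsewhere. The force is bounded and does not depend on $n$. The solutions are bounded in $H^1(\Omega)$, but their shear rates have no subsequence converging in $L^2$. \qed

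\section{Conclusion}\label{s:concl}

For the laws considered here, and with enough solvent, there is no limiting Weissenberg number for the existence of steady flows. Several questions remain open.
\begin{itemize}
\item Existence for $\omega\ge\omega_\star$ is not settled. Theorem~\ref{t:bands} shows that compactness fails near $\omega=1$, but it does not exclude existence. The value $\omega_\star$ is probably far from optimal.
\item In three dimensions without symmetry we need (A3). This assumption allows a memory which depends on the strain history, a direction suggested in \cite{Chu13}. It is not known to us whether (A2) is enough, since the proof of Lemma~\ref{l:frame} uses the symmetry.
\item Unbounded strain measures, such as that of the upper convected Maxwell law, are not covered. For these laws the stress may also concentrate.
\item In contrast with the small solutions of \cite{Chu13}, our solutions are not shown to be strong or unique. It would be interesting to determine their regularity near separatrices and corners.
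\end{itemize}

\appendix

\section{The classical strain measures}\label{s:app}

We take $d=3$; the planar case follows by restriction. Isotropy is clear for all the laws of Section~\ref{s:ex}. Let $F(t)$ be an absolutely continuous path in $SL_3$, and put $P=\dot FF^{-1}\in\mathfrak{sl}_3$. Then $\dot B=PB+BP^T$, and
\begin{equation}\label{e:inv}
|\dot B|\le2|P|I_1,\qquad \dot I_1=2P:(B-I),\qquad \dot I_2=-2P:(B^{-1}-I).
\end{equation}
We also use $|F^{-1}|\le|F|^2$ and $|F|\le|F^{-1}|^2$. These inequalities imply $\mathcal I\ge|F|$.

\subsection{Doi--Edwards model}

The unit vector $n=Fe/|Fe|$ satisfies $\dot n=Pn-(n\cdot Pn)n$. Hence
\[
\Big|\frac{\mathrm d}{\mathrm dt}(n\otimes n)\Big|=\sqrt2\,|\dot n|\le\sqrt2\,|P| ,
\]
and \eqref{e:lip} holds with $L=5\sqrt2$. The function $S$ is smooth and bounded, and $S(I)=0$. Its derivative at $I$ in the direction $P$ is $5(\frac13-\frac2{15})(P+P^T)=P+P^T$. So (A2) holds.

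\subsection{PSM model}

Since $\mathcal I\ge3$, the denominator satisfies $\alpha+\mathcal I-3\ge\min(1,\alpha/3)\,\mathcal I$. Moreover $|B-I|\le CI_1\le C\mathcal I/\beta$, and \eqref{e:inv} gives $|\dot{\mathcal I}|\le C|P|\,\mathcal I$. Thus $S$ is bounded and $|\frac{\mathrm d}{\mathrm dt}S(F)|\le C|P|$. The expansion at $I$ is immediate, so (A2) holds.

\subsection{Wagner model}

Let $\lambda_i$ be the eigenvalues of $B$. Their product is one, so
\[
I_1-3=\sum_i(\lambda_i-1-\log\lambda_i)\ge\sum_i\frac{(\lambda_i-1)^2}{2\max(1,\lambda_i)}\ge\frac{|B-I|^2}{2I_1}.
\]
The same inequality holds for $I_2$ and $B^{-1}$. With \eqref{e:inv}, this gives $|\dot{\mathcal I}|\le C|F|^2|P|\sqrt{\mathcal I-3}$. Therefore $\varphi(F)$ is absolutely continuous in $t$, and
\begin{equation}\label{e:phi}
\Big|\frac{\mathrm d}{\mathrm dt}\varphi(F)\Big|\le C|F|^2|P|,\qquad \varphi(F)\ge\alpha|F|^{1/2}-C .
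\end{equation}
The factor $e^{-\varphi}$ thus dominates every power of $|F|$. Hence $S$ is bounded and satisfies \eqref{e:lip}. The expansion at $I$ holds because $\varphi(I)=0$.

\subsection{Irreversible Wagner model}

Let $A_t=A_0+t(A_1-A_0)$ for $0\le t\le1$. Put $F_t=F_{A_t}$, $\mu_t=\max_{0\le r\le s}|F_t(r)|$ and $a=\|A_1-A_0\|_{L^1(0,s)}$. Duhamel's formula gives
\[
\partial_tF_t(r)=\int_r^sF_t(r)F_t(r')^{-1}(A_1-A_0)(r')\,F_t(r')\dd r' ,
\]
so that $|\partial_tF_t(r)|\le\mu_t^4\,a$.

By \eqref{e:phi}, the function $H(t)=\max_r\varphi(F_t(r))$ is Lipschitz. It satisfies $|H'(t)|\le C\mu_t^8\,a$ almost everywhere, and $H(t)\ge\alpha\mu_t^{1/2}-C$. Since $\Sh_s(A_t)=e^{-H(t)}(F_t(0)F_t(0)^T-I)$, we obtain
\[
|\Sh_s(A_t)|\le C\mu_t^2\,e^{-\alpha\sqrt{\mu_t}},\qquad
\Big|\frac{\mathrm d}{\mathrm dt}\Sh_s(A_t)\Big|\le C\mu_t^{10}\,e^{-\alpha\sqrt{\mu_t}}\,a .
\]
Thus $\Sh_s$ is bounded and Lipschitz, with constants which depend only on $\alpha$ and $\beta$. It is continuous in $s$. As $A\to0$ in $L^1(0,s)$, the minimum in \eqref{e:WS} tends to one and $F_A(0)=I+\int_0^sA+O(\|A\|_{L^1}^2)$. So (A3) holds.

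\begin{thebibliography}{99}

\bibitem{AV} A.~C.~T. Aarts and A.~A.~F. van de Ven. Transient behaviour and stability points of the Poiseuille flow of a KBKZ-fluid. {\em J. Engrg. Math.}, 29:371--392, 1995.

\bibitem{Ada} K. Adachi. Calculation of strain histories in Protean coordinate systems. {\em Rheol. Acta}, 22:326--335, 1983.

\bibitem{BKK} J. Bourgain, M.~V. Korobkov and J. Kristensen. On the Morse--Sard property and level sets of Sobolev and BV functions. {\em Rev. Mat. Iberoam.}, 29:1--23, 2013. arXiv:1007.4408.

\bibitem{Chu13} L. Chupin. Existence results for integral viscoelastic fluids. arXiv:1111.5029, 2011.

\bibitem{Chu14} L. Chupin. Global existence results for some viscoelastic models with an integral constitutive law. {\em SIAM J. Math. Anal.}, 46:1859--1873, 2014. arXiv:1311.7569.

\bibitem{DL} R.~J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. {\em Invent. Math.}, 98:511--547, 1989.

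\bibitem{DE} M. Doi and S.~F. Edwards. {\em The Theory of Polymer Dynamics}. Oxford University Press, 1988.

\bibitem{FGO} E. Fern\'andez-Cara, F. Guill\'en and R.~R. Ortega. Some theoretical results concerning non-Newtonian fluids of the Oldroyd kind. {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 26:1--29, 1998.

\bibitem{GR} V. Girault and P.-A. Raviart. {\em Finite Element Methods for Navier--Stokes Equations}. Springer, 1986.

\bibitem{Keu86} R. Keunings. On the high Weissenberg number problem. {\em J. Non-Newtonian Fluid Mech.}, 20:209--226, 1986.

\bibitem{Keu03} R. Keunings. Finite element methods for integral viscoelastic fluids. {\em Rheology Reviews}, pages 167--195, 2003.

\bibitem{KPR} M.~V. Korobkov, K. Pileckas and R. Russo. Solution of Leray's problem for stationary Navier--Stokes equations in plane and axially symmetric spatial domains. {\em Ann. of Math.}, 181:769--807, 2015. arXiv:1302.0731.

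\bibitem{LS} J. Leray and J. Schauder. Topologie et \'equations fonctionnelles. {\em Ann. Sci. \'Ecole Norm. Sup.}, 51:45--78, 1934.

\bibitem{LM} P.-L. Lions and N. Masmoudi. Global solutions for some Oldroyd models of non-Newtonian flows. {\em Chinese Ann. Math. Ser. B}, 21:131--146, 2000.

\bibitem{Mas11} N. Masmoudi. Global existence of weak solutions to macroscopic models of polymeric flows. {\em J. Math. Pures Appl.}, 96:502--520, 2011.

\bibitem{Mas13} N. Masmoudi. Global existence of weak solutions to the FENE dumbbell model of polymeric flows. {\em Invent. Math.}, 191:427--500, 2013.

\bibitem{PSM} A.~C. Papanastasiou, L.~E. Scriven and C.~W. Macosko. An integral constitutive equation for mixed flows: viscoelastic characterization. {\em J. Rheol.}, 27, 1983.

\bibitem{Ren85} M. Renardy. Existence of slow steady flows of viscoelastic fluids with differential constitutive equations. {\em Z. Angew. Math. Mech.}, 65:449--451, 1985.

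\bibitem{Ren88} M. Renardy. Existence of slow steady flows of viscoelastic fluids of integral type. {\em Z. Angew. Math. Mech.}, 68, 1988.

\bibitem{Ren94} M. Renardy. How to integrate the upper convected Maxwell (UCM) stresses near a singularity (and maybe elsewhere, too). {\em J. Non-Newtonian Fluid Mech.}, 52:91--95, 1994.

\bibitem{Wag} M.~H. Wagner. Analysis of time-dependent non-linear stress-growth data for shear and elongational flow of a low-density branched polyethylene melt. {\em Rheol. Acta}, 15:136--142, 1976.

\bibitem{WS} M.~H. Wagner and S.~E. Stephenson. The irreversibility assumption of network disentanglement in flowing polymer melts and its effects on elastic recoil predictions. {\em J. Rheol.}, 23:489--504, 1979.

\bibitem{ZO} V.~G. Zvyagin and V.~P. Orlov. On weak solvability of a flow problem for viscoelastic fluid with memory. {\em Zh. Vychisl. Mat. Mat. Fiz.}, 63:1859--1876, 2023.

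\end{thebibliography}

\end{document}
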